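\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\Z{\mathbb Z}

\begin{document}
\title[The Supermarket Model in Heavy Traffic]{The Supermarket Model in Heavy Traffic: Sharp Thresholds for Any Number of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supermarket model has $n$ unit-rate exponential servers and a Poisson stream of customers of rate $\la n$, each of whom joins a shortest of $d$ randomly sampled queues. We study its equilibrium for arbitrary $d=d(n)\ge2$ and $\la=\la(n)\in[1/2,1)$. We give a necessary and sufficient condition for the number of queues shorter than $j$ to be asymptotic to its mean-field value for all $j$ simultaneously, and we prove an exponential bound on the probability of a deviation. We also show that the maximum queue length is within~1 of its mean-field value, with probability tending to~1, if and only if $n(1-\la)\to\infty$; it is then concentrated on two values. This determines the range of validity of a hypothesis of Brightwell and Luczak.
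\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The supermarket model is a system of $n$ single-server queues fed by one Poisson stream of rate $\la n$, where $\la<1$. Each customer samples $d$ queues, independently and uniformly, and joins the first shortest queue in the sample. Service times are independent and exponential with mean~1.

For fixed $\la$ and $d$, the work of Vvedenskaya, Dobrushin and Karpelevich~\cite{vdk} and of Mitzenmacher~\cite{mitz} shows that the equilibrium proportion of queues of length at least $j$ converges to
$$
\pi_j=\pi_j(\la)=\la^{1+d+\cdots+d^{j-1}}\qquad(\pi_0=1).
$$
Luczak and McDiarmid~\cite{lm} proved that the maximum queue length is then concentrated on two values.

Brightwell and Luczak~\cite{bl} let $\la\to1$ and $d\to\infty$, and showed that the process stays for a long time near the profile $(\pi_j)$. Their main theorem requires $1-\la\ge Cn^{-1/2}\log^2n$ and $d\ge C\log^2 n$, among other conditions, and it excludes values of $d$ for which $\log(1-\la)^{-1}/\log d$ is near an integer. They also put forward the general hypothesis that, for a very wide range of parameters, the maximum queue length is within~1 of
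$$
k^*=\max\{j:\pi_j>1/n\}.
$$
With Fairthorne~\cite{bfl}, they treated $\la=1-n^{-\alpha}$ and $d=\lfloor n^\beta\rfloor$, for $\alpha/\beta$ not an integer and $2\alpha<1+(\lceil\alpha/\beta\rceil-1)\beta$.

Several other ranges with $1-\la$ of order $n^{-\alpha}$ have been studied. For $\alpha<1/2$, Liu and Ying~\cite{ly} dealt with $d\ge n^\alpha\log n$. Varma, Castro and Maguluri~\cite{vcm} dealt with certain $d$ as small as $\log^3n$, and listed smaller $d$ as open. For $d=2$, Ying~\cite{ying} proved a mean-field approximation for $\alpha<1/5$, and Hairi, Liu and Ying~\cite{hly} give one for $\alpha<1/4$ with finite buffers. Recently Kalimulina~\cite{kal} showed that, for fixed $d$ and $\la=1-1/n$, the limiting profile is random, and identified its law.

In this paper, we find exactly when the equilibrium is concentrated. Throughout, $n\ge2$, $d\ge2$ and $\la\in[1/2,1)$ are arbitrary. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. In asymptotic statements, $d$ and $\la$ are functions of $n$, and \emph{whp} means with probability tending to~1.

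A state is a vector $x\in\Z_+^n$ of queue lengths, and $u_j(x)$ is the proportion of its entries that are at least $j$. Let $Y$ have the equilibrium law, and let $M=\|Y\|_\infty$. Let $(Y_t)$ be the stationary discrete-time chain of~\cite{bl}: each step is an arrival with probability $\la/(1+\la)$, and is otherwise a potential departure from a uniformly chosen queue. Each $Y_t$ has the law of $Y$. For $\eps,s>0$, define
\begin{align*}
\cN^\eps&=\{x:\ |u_j(x)-\pi_j|\le\eps(1-\pi_j)\text{ for all }j\ge1\},\\
\chi_s&=\max_{j\ge1}\pi_j^s(1-\pi_j).
\end{align*}
So, in $\cN^\eps$, the number of queues shorter than $j$ is within a factor $1\pm\eps$ of $n(1-\pi_j)$, for every $j$.

\begin{theorem}\label{thm.main}
There is a constant $C$ such that, if $\eps\in(0,1/10]$ and $\eps^2n(1-\la)\chi_4\ge C\log^2n$, then
$$
\Pr\big(\exists t\in[0,e^{\frac14\log^2n}]:\ Y_t\notin\cN^\eps\big)\le e^{-\frac14\log^2n}.
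$$
If also $d(1-\pi_j)\ge\log^2n$ for some $j$, then $\cN^\eps$ may be replaced by $\cN^\eps\cap\{x:\|x\|_\infty\le j\}$.
\end{theorem}

This is a consequence of the following inequality, which has no further hypotheses on $(n,d,\la)$.

\begin{theorem}\label{thm.technical}
For every $\eps\in(0,1]$,
$$
\Pr(Y\notin\cN^\eps)\le n^C\exp\big(-c\,\eps^2n(1-\la)\chi_4\big).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
If its constant is large enough, then $n$ is large and $\Pr(Y\notin\cN^\eps)\le n^{-1}e^{-\log^2n}$. By the balance equation \eqref{eq.balance} below,
$$
\Pr(M>j)\le n\E u_{j+1}(Y)\le n\E u_j(Y)^d\le ne^{-(1-\eps)d(1-\pi_j)}+n\Pr(Y\notin\cN^\eps).
$$
Both assertions follow by a union bound over $t$.
\end{proof}

If we ask only for a probability tending to~1, the logarithms can be removed, and we obtain the exact condition.

\begin{theorem}\label{thm.threshold}
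The following are equivalent.
\begin{itemize}
\item[(i)] For every fixed $\eps>0$, whp $Y\in\cN^\eps$.
\item[(ii)] For every fixed $s\in(0,1)$, $n(1-\la)\chi_s\to\infty$.
\end{itemize}
\end{theorem}

For the maximum queue length, the threshold does not depend on $d$.

\begin{theorem}\label{thm.max}
\begin{itemize}
\item[(a)] If $n(1-\la)\to\infty$, then there is $m=m(n)\in\{k^*-1,k^*\}$ such that whp $M\in\{m,m+1\}$. Moreover, $\E\sum_j|u_j(Y)-\pi_j|\to0$.
\item[(b)] If $n(1-\la)$ is bounded, then $\liminf\Pr(M\ge k^*+r)>0$ for every fixed $r$.
\end{itemize}
In particular, $|M-k^*|\le1$ whp if and only if $n(1-\la)\to\infty$.
\end{theorem}

Here are some special cases. We always have $\chi_4\ge c\max(1-\la,1/d)$, as is seen from $j=1$ and from the last $j$ with $\pi_j>1/e$. So for bounded $d$, including $d=2$, the profile is concentrated exactly when $n(1-\la)\to\infty$. Theorem~\ref{thm.main} applies as soon as $1-\la\ge C\eps^{-2}d\log^2n/n$.

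Next, assume the hypotheses of \cite[Theorem~1.1]{bl}, with a large constant, and put $k=\lceil\log(1-\la)^{-1}/\log d\rceil$. Then $n(1-\la)\chi_4\ge c\log^4n$ and $d(1-\pi_k)\ge\log^2n$. Also $1-\pi_j$ is within a factor $1\pm\eps$ of $(1-\la)(\la d)^{j-1}$ for $j\le k$. So Theorem~\ref{thm.main} contains that theorem.

Finally, let $\la=1-n^{-\alpha}$ and $d=\lfloor n^\beta\rfloor$. If $\alpha/\beta$ is not an integer, then $\chi_s$ has order $n^{-\alpha+(\lceil\alpha/\beta\rceil-1)\beta}$, so the condition in~\cite{bfl} is necessary for concentration of the profile. If $\alpha/\beta$ is an integer, then $\chi_s$ has order~1, and Theorem~\ref{thm.main} applies for all $\alpha<1$.

We have not made the constants explicit, as is done in \cite[Theorem~1.2]{bl}, and we have not optimised the subscript~4. We do not study mixing times.

There are two main tools. The first bounds an exponential moment at one arrival rate by a \emph{mean} at a nearby rate. Its proof combines the coupling from~\cite{lm} with semigroup interpolation, a standard route to deviation inequalities (see Joulin~\cite{joulin}). The second is a weighted entropy. This function is used by Kalimulina~\cite{kal} for fixed $d$ and $\la=1-1/n$; we need a drift bound that is uniform in $d$ and $\la$. As in~\cite{bl,vcm}, we control the top levels first and then work downwards. Our test functions for that step are modelled on Kruzhkov's entropies for conservation laws~\cite{kru}.

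Section~\ref{sec.heuristics} explains the thresholds informally. Section~\ref{sec.balance} collects balance equations, and Sections~\ref{sec.coupling} and~\ref{sec.entropy} develop the two tools. In Section~\ref{sec.means} we combine them to control a single $u_j$. Theorems~\ref{thm.technical}, \ref{thm.threshold} and~\ref{thm.max} are proved in Sections~\ref{sec.technical}, \ref{sec.threshold} and~\ref{sec.max} respectively.

\section{Heuristics}\label{sec.heuristics}

Nothing in this section is used in the proofs. We expect the profile to be drawn quickly to the curve of fixed points $(\pi_j(\mu))_j$, indexed by $\mu$, and then to diffuse slowly along it. At the point $\mu$, the average queue length has drift $\la-\mu$, and variance about $2/n$ per unit time.

To leave $\cN^\eps$, the parameter $\mu$ must move by about $\eps(1-\la)$. This changes the average queue length by about $\eps\chi$, where $\chi=\sum_j\pi_j\log(1/\pi_j)$. The opposing drift is about $\eps(1-\la)$, so the probability should be $\exp(-\Theta(\eps^2n(1-\la)\chi))$. The quantities $\chi_s$ stand in for $\chi$, evaluated at nearby points of the curve.

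To raise the maximum queue length by several units, the average must also rise by several units, against a drift of at most $1-\la$. This is unlikely exactly when $n(1-\la)$ is large.

The main obstacle to a proof is that $u^d$ is far from linear when $d$ is large. Rare excursions to states with many short queues could then dominate the balance equations. We control them with a weighted form of our exponential inequality, Lemma~\ref{lem.tilt}(b).

\section{Balance Equations}\label{sec.balance}

We work in continuous time. Set $\de=1-\la$, $b_j=1-\pi_j$, and
$$
k=\max\{j:\pi_j>1/e\}\ge1.
$$
We have $\de\le\log(1/\la)\le2\de$, and $\sqrt v\log(1/v)\le1-v$ on $(0,1]$. So, for $j\ge1$,
\begin{gather}
\de d^{j-1}\le\log(1/\pi_j)\le4\de d^{j-1},\qquad \sqrt{\pi_j}\log(1/\pi_j)\le b_j\le2\de d^{j-1},\label{eq.pi}\\
\de d^{k-1}<1\le4\de d^k,\qquad b_j\ge\de d^{j-1}/e\quad(j\le k).\label{eq.k}
\end{gather}

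The generator is $\cL=\cL_\la=\la\cL^++\cL^-$, where the arrival part $\cL^+$ and the departure part $\cL^-$ do not depend on $\la$. An arrival joins a queue no longer than the first one sampled, so $\cL\sum_ix(i)^2\le2n-2\de\|x\|_1$. Hence the process is ergodic and $\E\|Y\|_1<\infty$. Inside $\E$ and $\Pr$, functions of the state are evaluated at $Y$. A subscript, as in $\E_\mu$, indicates the arrival rate.

Define
\begin{gather*}
h_j=1-u_j,\qquad T_j=\sum_{i>j}u_i,\qquad S=nT_0,\qquad F_j=\la u_j^d-u_{j+1},\\
\alpha_j=\la(u_{j-1}^d-u_j^d),\qquad \beta_j=u_j-u_{j+1}.
\end{gather*}
Then $u_j$ rises by $1/n$ at rate $n\alpha_j$ and falls by $1/n$ at rate $n\beta_j$. Thus $\cL u_j=F_{j-1}-F_j$ and $\cL T_j=F_j$. In equilibrium $\E F_j=0$, and Jensen's inequality gives the familiar relations
\begin{equation}\label{eq.balance}
\E u_{j+1}=\la\E u_j^d,\qquad \E h_1=\de,\qquad \E h_j\le b_j.
\end{equation}
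These hold for all $\la\in(0,1)$.

The equilibrium flows across a cut are equal in the two directions, so
\begin{equation}\label{eq.cut}
\E[\alpha_j;\,nu_j=m]=\E[\beta_j;\,nu_j=m+1].
\end{equation}
Consequently, for any function $\psi$,
\begin{equation}\label{eq.psi}
\begin{split}
\E[(F_j-F_{j-1})\psi(u_j)]&=\E[\alpha_j(\psi(u_j+1/n)-\psi(u_j))]\\
&=\E[\beta_j(\psi(u_j)-\psi(u_j-1/n))].
\end{split}
\end{equation}
In the same way, $\la\Pr(S=m-1)=\E[u_1;\,S=m]$. Summing over $m$ gives
\begin{equation}\label{eq.total}
\Pr(S\ge m+1)\ge\la\Pr(S\ge m),\qquad \la\Pr(S=m)=\E[h_1-\de;\,S\le m]\le\de.
\end{equation}

\section{Coupling}\label{sec.coupling}

Run copies of the process from all initial states, with the same arrival times, samples and potential departures. By \cite[Lemma~2.3]{lm}, this coupling preserves the coordinatewise order and never increases the $\ell_1$-distance between two copies. Thinning the arrivals shows also that $Y$ is stochastically increasing in $\la$.

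Call a bounded function \emph{admissible} if adding one customer always increases it by an amount in $[0,1]$. The coupling shows that the semigroup $P^\mu_t$ at any arrival rate $\mu$ maps admissible functions to admissible functions, and decreasing functions to decreasing functions.

\begin{lemma}\label{lem.tilt}
Let $f$ be admissible, and let $\theta>0$.
\begin{itemize}
\item[(a)] If $\la e^\theta<1$, then $\E_\la e^{\theta f}\le\exp(\theta\E_{\la e^\theta}f)$.
\item[(b)] If $g\ge0$ is bounded and decreasing, then
$$
\E_\la[ge^{-\theta f}]\le\E_{\la e^{-2\theta}}[g]\,\exp(-\theta\E_{\la e^{-\theta}}f).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=\theta$ in (a) and $\xi=-\theta$ in (b). Put $\mu=\la e^\xi$, $\kappa=(1-e^{-\xi})/\xi>0$ and $f_t=P^\mu_{\kappa t}f$. By convexity, $e^{\pm\xi a}-1\le a(e^{\pm\xi}-1)$ for $a\in[0,1]$. As $f_t$ is admissible,
\begin{align*}
\cL_\la e^{\xi f_t}&\le e^{\xi f_t}\big(\la(e^\xi-1)\cL^+f_t+(1-e^{-\xi})\cL^-f_t\big)\\
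&=e^{\xi f_t}(1-e^{-\xi})\cL_\mu f_t=\partial_te^{\xi f_t}.
\end{align*}
The left side has mean zero, so $\E_\la e^{\xi f_t}$ is non-decreasing in $t$. Its limit is $\exp(\xi\E_\mu f)$, which proves (a).

For (b), put $\nu=\la e^{-2\theta}$ and $g_t=P^\nu_{e^\theta t}g$. In a jump from $x$ to $y$, the function $g_te^{-\theta f_t}$ changes by
$$
g_t(x)\big(e^{-\theta f_t(y)}-e^{-\theta f_t(x)}\big)+\big(g_t(y)-g_t(x)\big)e^{-\theta f_t(y)}.
$$
For an arrival, $g_t(y)\le g_t(x)$ and $e^{-\theta f_t(y)}\ge e^{-\theta}e^{-\theta f_t(x)}$. For a departure, $g_t(y)\ge g_t(x)$ and $e^{-\theta f_t(y)}\le e^{\theta}e^{-\theta f_t(x)}$. Therefore
$$
\cL_\la(g_te^{-\theta f_t})\le g_t\,\partial_te^{-\theta f_t}+e^{-\theta f_t}(\la e^{-\theta}\cL^+g_t+e^\theta\cL^-g_t)=\partial_t(g_te^{-\theta f_t}),
$$
and we conclude as before.
\end{proof}

\begin{corollary}\label{cor.lower}
For $j\ge1$ and $y>0$, $\Pr(u_j\le\pi_j-y)\le\exp(-n\de y^2/4b_j)$.
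\end{corollary}

\begin{proof}
By \eqref{eq.balance} and \eqref{eq.pi},
$$
\E_{\la e^{-\theta}}u_j\ge\pi_j(\la e^{-\theta})\ge\pi_j-\theta\pi_j\frac{\log\pi_j}{\log\la}\ge\pi_j-\frac{\theta b_j}\de.
$$
Apply Lemma~\ref{lem.tilt}(b) with $g=1$, $f=nu_j$ and $\theta=\de y/2b_j$, and use Markov's inequality.
\end{proof}

\section{Entropy and its Drift}\label{sec.entropy}

For $j\ge0$, we measure the failure of the relation $u_{j+1}=\la u_j^d$ as follows. If $u_{j+1}>0$, set
$$
z_j=\log\frac{u_{j+1}}{\la u_j^d},\qquad D_j=(u_{j+1}-\la u_j^d)z_j.
$$
If $u_{j+1}=0$, set $D_j=\la u_j^d$. The logarithmic mean of two numbers in $(0,1]$ is at most their arithmetic mean, and so
\begin{equation}\label{eq.D}
D_j\ge F_j^2,\qquad D_j\ge\Big(\sqrt{u_{j+1}}-\sqrt{\la u_j^d}\Big)^2.
\end{equation}
If $u_{j+1}>0$, then $D_j/u_{j+1}=z_j(1-e^{-z_j})\ge z_j^2/(1+|z_j|)$, whence
\begin{equation}\label{eq.z}
|z_j|\le D_j/u_{j+1}+\sqrt{D_j/u_{j+1}}.
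\end{equation}

\begin{lemma}\label{lem.entropy}
Let $\cE=\sum_{j\ge0}d^{-j}\E D_j$. Then
$$
n\cE\le\min(8,\,24kd\de)\qquad\text{and}\qquad n\cE\sum_{j\ge0}d^{-j}b_{j+1}\le108\de.
$$
\end{lemma}

\begin{proof}
Put $\hat u_j=\max(u_j,1/n)$ and $y_j=d^{1-j}\log(\hat u_j/\pi_j)$. Up to the truncation, $(y_j)$ is the gradient of the entropy $\sum_jd^{1-j}(u_j\log(u_j/\pi_j)-u_j)$. We have $y_0=0$ and
\begin{equation}\label{eq.y}
y_{j+1}-y_j=d^{-j}\hat z_j,\qquad\text{where }\hat z_j=\log\frac{\hat u_{j+1}}{\la\hat u_j^d}.
\end{equation}
When $u_j>0$, a fall in $u_j$ reduces $\log\hat u_j$ by at most $2/nu_j$, and $\beta_j/u_j\le h_{j+1}$. So \eqref{eq.psi} gives
$$
\E[(F_j-F_{j-1})y_j]\le2d^{1-j}b_{j+1}/n.
$$
We sum by parts over $1\le j\le J$. The boundary term $\E[F_Jy_J]$ tends to~0 as $J\to\infty$, because $|y_J|\le\log n+4$ and $\E|F_J|\le2\E u_J$. Thus
$$
\sum_{j\ge0}d^{-j}\E[-F_j\hat z_j]\le\frac{2dB}n,\qquad\text{where }B=\sum_{j\ge1}d^{-j}b_{j+1}.
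$$

We claim that $-F_j\hat z_j\ge D_j-h_{j+1}/n$. This is clear if $u_{j+1}>0$ or $u_j=0$. Otherwise $-F_j\hat z_j=D_j\log(nD_j)\ge D_j-1/n$. Since $\de\le b_2\le dB$, we obtain
$$
n\cE\le\de+B+2dB\le4dB.
$$
The $j$th term of $B$ is at most $\min(2\de,d^{-j})$. Hence $B\le2/d$; also $B\le6k\de$ by \eqref{eq.k}; and $B\le\sum_{j\ge1}\sqrt{2\de d^{-j}}\le5\sqrt{\de/d}$. These give the first assertion, and also $4dB(\de+B)\le8\de+100\de$, which is the second.
\end{proof}

\section{Means and Tails}\label{sec.means}

The central step is an upper bound on $\E u_K$, to match the lower bound in \eqref{eq.balance}.

\begin{proposition}\label{prop.mean}
There is a constant $C_0$ such that the following holds. Let $K\ge1$, $\eta\in(0,1)$ and $v\in[\pi_K^{1-\eta},1]$, and suppose that $\eta^2vn\de\ge C_0$. Then
$$
\E u_K\le v+\frac{2\log(10/\eta)}{\eta n\de}.
$$
\end{proposition}

\begin{proof}
Let $\theta=\frac\eta2\log(1/\la)$ and $\mu=\la e^\theta$. In this proof, $F_j$, $z_j$ and $D_j$ refer to arrival rate $\mu$. We split the identity
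\begin{equation}\label{eq.split}
\E_\mu\sum_{j<K}d^{-j}F_j=0
\end{equation}
according to the event $\cG=\{u_K\ge v\}$. Here the sums start at $j=0$.

On $\cG$, by \eqref{eq.y} and \eqref{eq.pi},
$$
\sum_{j<K}d^{-j}z_j=d^{1-K}\log\frac{u_K}{\pi_K(\mu)}\ge\frac\eta2d^{1-K}\log\frac1{\pi_K}\ge\frac{\eta\de}2.
$$
Let $a,b\in(0,1]$ and $z=\log(a/b)$. If $z\le0$, then $z\le a-b$. If $z>0$, then $bz\le a-b$, and so $z-(a-b)\le(1-a)z+(a-b)z$. Together with \eqref{eq.z}, this shows that on $\cG$, for $j<K$,
$$
z_j+F_j\le D_j+h_{j+1}|z_j|\le D_j/v+h_{j+1}\sqrt{D_j/v}.
$$
Now apply the Cauchy--Schwarz inequality, the bound $h_{j+1}^2\le h_{j+1}$, and Lemma~\ref{lem.entropy} at rate $\mu$. As $1-\mu\le\de$, we get
\begin{align*}
\E_\mu\Big[\sum_{j<K}d^{-j}F_j;\,\cG\Big]&\le-\frac{\eta\de}2\Pr_\mu(\cG)+\frac8{nv}+\sqrt{\frac{108\de}{nv}}\\
&\le-\frac{\eta\de}2\Pr_\mu(\cG)+\frac{\eta\de}8,
\end{align*}
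provided $C_0$ is large enough.

Off $\cG$, we bound $\sum_{j<K}d^{-j}F_j$ above by
$$
g=\sum_{j<K}d^{-j}(u_j^d-u_{j+1})=d^{1-K}h_K+\sum_{j=1}^{K-1}d^{-j}\big(dh_j-1+(1-h_j)^d\big).
$$
The second expression shows that $g$ is a non-negative decreasing function of the state. The first expression and \eqref{eq.balance} show that $\E_\nu g\le2(1-\nu)$ for every $\nu$. For $\nu=\mu e^{-2\theta}=\la^{1+\eta/2}$, this is at most $3\de$. Put $p=\exp(-\theta n(\E_\la u_K-v))$. Lemma~\ref{lem.tilt}(b), at rate $\mu$ and with $f=nu_K$, yields
$$
\Pr_\mu(\cG^c)\le p,\qquad \E_\mu[g;\,\cG^c]\le3\de p.
$$
Hence \eqref{eq.split} gives $0\le-\eta(1-p)/2+\eta/8+3p$, and so $p\ge\eta/10$. Since $\theta\ge\eta\de/2$, the result follows.
\end{proof}

\begin{corollary}\label{cor.upper}
Let $j,r\ge1$, $\eta\in(0,1)$, $v\in[\pi_j^{1-\eta},1]$ and $y\ge0$. If $\eta^2vn\de\ge6C_0$, then
$$
\Pr(u_{j+r-1}\ge v+y)\le\big((20/\eta)^3e^{-\eta n\de y/4}\big)^r.
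$$
\end{corollary}

\begin{proof}
Let $\theta=\frac\eta4\log(1/\la)\in[\eta\de/4,\eta\de/2]$ and $\mu=\la e^\theta$. Then $1-\mu\ge3\de/4$ and $\pi_j(\mu)^{1-\eta/2}\le v$. Proposition~\ref{prop.mean}, at rate $\mu$ and with $\eta/2$ in place of $\eta$, gives
$$
\theta n\E_\mu u_j\le\theta nv+3\log(20/\eta).
$$
Apply Lemma~\ref{lem.tilt}(a) to $f=n(u_j+\dots+u_{j+r-1})$, which lies between $nru_{j+r-1}$ and $nru_j$.
\end{proof}

\begin{corollary}\label{cor.level}
For $j\ge1$ and $\eps\in(0,1]$,
$$
\Pr(|u_j-\pi_j|\ge\eps b_j)\le C\eps^{-3}\exp(-c\,\eps^2n\de b_j).
$$
\end{corollary}

\begin{proof}
The lower tail is covered by Corollary~\ref{cor.lower}. For the upper tail, put $y=\eps b_j/2$ and $v=\pi_j+y$, and define $\eta\in(0,1)$ by $v=\pi_j^{1-\eta}$. If $\eta\ge1/2$, then $\eta^2v\ge\eps/8$, because $v\ge\eps/2$. If $\eta<1/2$, then
$$
\eps b_j/2=v(1-\pi_j^\eta)\le\eta v\log(1/\pi_j)\le2\eta v\log(1/v)\le2\eta\sqrt v\,b_j.
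$$
In both cases $\eta^2v\ge\eps^2/16$, and so $\eta\ge\eps/4$. Corollary~\ref{cor.upper} applies if $\eps^2n\de\ge96C_0$. Otherwise the bound is trivial for large $C$.
\end{proof}

\begin{lemma}\label{lem.tail}
If $n\de\ge C$ and $j>k$, then
$$
\E u_j\le2(3/4)^{j-k-1}\qquad\text{and}\qquad\E T_{j-1}\le4\E u_j+\frac8{n\de}.
$$
Moreover, if $n\de\to\infty$, then $\E\sum_j|u_j-\pi_j|\to0$.
\end{lemma}

\begin{proof}
Use Corollary~\ref{cor.upper} at level $k+1$, with $\eta=1/2$, $v=e^{-1/2}$ and $y=3/4-v$. It gives $\Pr(u_j\ge3/4)\le(n\de)^{k-j}$ for all $j>k$. So
$$
\E u_{j+1}\le\E u_j^2\le\tfrac34\E u_j+(n\de)^{k-j}.
$$
Iterating this gives the first inequality, and summing it gives the second.

If $n\de\to\infty$, then $\sup_j\E|u_j-\pi_j|\to0$ by Corollary~\ref{cor.level}, applied with $\eps$ fixed, and the bound $\E|u_j-\pi_j|\le2b_j$. Also $\E|u_j-\pi_j|\le C(3/4)^{|j-k|}$, by the first inequality for $j>k$, and by \eqref{eq.pi} and \eqref{eq.k} for $j\le k$. Dominated convergence completes the proof.
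\end{proof}

\section{Proof of Theorem~\ref{thm.technical}}\label{sec.technical}

Choose $K$ with $\chi_4=\pi_K^4b_K$, and write $\Delta=\eps^2n\de\chi_4$. We may assume that $\Delta\ge1$. Then $\eps,\de,\pi_K\ge1/n$, and $d^{K-1}\le n^2$ by \eqref{eq.pi}.

Let $J\ge K$ be least with $\pi_J\le\eps/4$, so that $J\le C\log n$. By Corollary~\ref{cor.level}, except with probability $n^Ce^{-c\Delta}$, we have $|u_j-\pi_j|\le\eps b_j/4$ for $K\le j\le J$. In that case $u_j,\pi_j\le\eps/2$ and $b_j\ge3/4$ for all $j>J$. This deals with every $j\ge K$.

It remains to treat $1\le j<K$, so assume $K\ge2$. Fix a sign $\sigma\in\{1,-1\}$. We shall bound the probability that $\sigma(u_j-\pi_j)>\eps b_j$ for some such $j$, by comparing $(u_j)$ with a sequence $(v_j)$.

Set $\eta=\eps/4$, $\gamma=\eta\pi_K^2/8$, $\varphi_0=0$, and $\varphi_j=\gamma\de d^{(j+1)/2}$ for $j\ge1$. Define
$$
v_K=\pi_K\exp(\sigma\eta\de d^{K-1}),\qquad \la v_j^d=v_{j+1}+\sigma\varphi_j\quad(1\le j<K).
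$$
We show by downward induction that $v_j$ is well defined, and that
$$
q_j:=\sigma d^{1-j}\log(v_j/\pi_j)\in[\eta\de,\,2\eta\de].
$$
This is true for $j=K$. If it holds at all levels above $j$, then $v_{j+1}\ge\pi_K^{3/2}$ by \eqref{eq.pi}, and
$$
\varphi_j/v_{j+1}\le\tfrac\eta8\sqrt{\pi_K}\,\de d^{(j+1)/2}\le\tfrac18\sqrt{\pi_K}\log(1/\pi_K)\le\tfrac18.
$$
So $q_j-q_{j+1}=\sigma d^{-j}\log(1+\sigma\varphi_j/v_{j+1})$ lies between $0$ and $\frac14\eta\de d^{(1-j)/2}$. These bounds sum to less than $\eta\de$, which completes the induction.

It follows that $v_j$ lies between $\pi_j$ and $\pi_j^{1-2\sigma\eta}$. By \eqref{eq.pi},
\begin{equation}\label{eq.barrier}
0\le\sigma(v_j-\pi_j)\le\eps b_j/2,\qquad\sigma(v_K-\pi_K)\ge\eta\pi_Kb_K/4.
\end{equation}

Put $x_j=\sigma(u_j-v_j)$, $\xi_j=\sigma\la(u_j^d-v_j^d)$ and $\xi_0=0$. Then $\xi_j$ has the sign of $x_j$, and $|\xi_j|\le d|x_j|$. We have $\sigma F_j=\varphi_j+\xi_j-x_{j+1}$ for $1\le j<K$, and $\sigma F_0\le-x_1$. Hence
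\begin{equation}\label{eq.slack}
\sigma(F_j-F_{j-1})\ge\varphi_j/4+\xi_j-\xi_{j-1}+x_j-x_{j+1}\qquad(1\le j<K).
\end{equation}
Let
$$
\theta_j=\frac{\varphi_j}{128\de d^j}\le1,\qquad \omega_j=\frac{\varphi_j}{32d},\qquad g_j=\min(1,e^{\theta_jnx_j}).
$$
By \eqref{eq.psi} with $\psi(u_j)=\sigma g_j$,
$$
\E[\sigma(F_j-F_{j-1})g_j]\le2\theta_j\E[\alpha_jg_j;\,x_j\le1/n].
$$
Insert \eqref{eq.slack}, and use $0\le g_j\le1$, with $g_j=1$ when $x_j\ge0$. This gives
\begin{multline*}
\tfrac14\varphi_j\E g_j+\E[x_j^+-\xi_{j-1}^+]-\E[x_{j+1}^+-\xi_j^+]\\
\le\E[(2dx_j^-+2\theta_j\alpha_j)g_j;\,x_j\le1/n].
\end{multline*}

If $-\omega_j\le x_j\le1/n$, then $h_j\le4\de d^{j-1}$ by \eqref{eq.barrier}, and $\alpha_j\le dh_j\le4\de d^j$. So $2dx_j^-+2\theta_j\alpha_j\le\varphi_j/8$ in this range. If $x_j<-\omega_j$, then $g_j\le e^{-\theta_jn\omega_j}=e^{-\gamma^2n\de/4096}\le e^{-c\Delta}$. The right side above is therefore at most $\frac18\varphi_j\E g_j+3de^{-c\Delta}$. On summing over $j$, the terms in $x^+$ and $\xi^+$ telescope, and we obtain
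$$
\sum_{j=1}^{K-1}\tfrac18\varphi_j\Pr(x_j\ge0)\le\E x_K^++3dKe^{-c\Delta}.
$$
By \eqref{eq.barrier} and Corollary~\ref{cor.level}, $\E x_K^+\le\Pr(x_K>0)\le n^Ce^{-c\Delta}$. Also $\varphi_j\ge n^{-C}$ and $dK\le n^C$. Finally, $\sigma(u_j-\pi_j)>\eps b_j$ implies $x_j>0$, by \eqref{eq.barrier}. This proves the theorem. \qed

\section{Proof of Theorem~\ref{thm.threshold}}\label{sec.threshold}

Write $r_j=h_j/b_j-1$. Since $r_j\ge-1$ and $\E r_j\le0$, we have, for any sequence $j=j(n)$,
\begin{equation}\label{eq.L1}
r_j^-\to0\text{ in probability}\quad\Longrightarrow\quad\E|r_j|\to0.
\end{equation}
We pass to subsequences freely.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
As $\chi_s\le1$, we have $n\de\to\infty$. So Lemma~\ref{lem.tail} takes care of all $j>k$, for which $b_j>1/2$. We treat the other levels in three steps.

\emph{Step 1: $\E|r_k|\to0$.} If $n\de b_k\to\infty$, this follows from Corollary~\ref{cor.level}. So suppose that $n\de b_k$ is bounded. Since $\chi_s\le\max(b_k,\pi_{k+1}^s)$, we then have $n\de\pi_{k+1}^s\to\infty$ for every $s<1$.

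Fix a small $\eta>0$ and put $v=\pi_{k+1}^{1-\eta}$. By Corollary~\ref{cor.upper}, whp $u_{k+1}\le(1+\eta)v$. By Lemma~\ref{lem.entropy} and \eqref{eq.pi},
$$
\E D_k\le\frac{8d^k}n\le\frac{8\log(1/\pi_{k+1})}{n\de}=o(v).
$$
So \eqref{eq.D} shows that whp $\la u_k^d\le e^{2\eta}v\le\pi_{k+1}^{1-3\eta}$. As $\pi_{k+1}=\la\pi_k^d$ and $\la\ge\pi_k$, this gives $u_k\le\pi_k^{1-5\eta}$, and hence $r_k\ge-5\eta$. Now use \eqref{eq.L1}.

\emph{Step 2: the middle levels.} Put $J=1$ if $k$ is bounded, and $J=\lfloor k/2\rfloor$ if $k\to\infty$. Let $y_j$ be as in \eqref{eq.y}. By Step~1, whp $u_k\ge1/4$, and $y_k/\de\to0$ in probability. On the event $u_k\ge1/4$, \eqref{eq.y} and \eqref{eq.z} give
$$
\max_{J\le j\le k}|y_j-y_k|\le\sum_{i\ge J}d^{-i}\big(4D_i+2\sqrt{D_i}\big).
$$
The right side has mean at most $4\cE+2\sqrt{2d^{-J}\cE}$. This is $o(\de)$ by Lemma~\ref{lem.entropy}, because $kd^{1-J}$ is bounded. Since $u_j=\pi_j\exp(d^{j-1}y_j)$, it follows from \eqref{eq.k} that $\max_{J\le j\le k}|r_j|\to0$ in probability. If $k$ is bounded, we are done.

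\emph{Step 3: the lowest levels.} Now let $k\to\infty$. By \eqref{eq.k}, $\de\to0$, both $d$ and $k$ are $\de^{-o(1)}$, and $d^J=\de^{-1/2+o(1)}$. By Step~2 and \eqref{eq.L1}, $\E|r_J|\to0$.

Let $R_j=dh_j-\la(1-u_j^d)$, and let $\bar R_j$ be its value when $u_j=\pi_j$. Then $0\le R_j\le\de dh_j+d^2h_j^2$, and
$$
\cL h_j=dh_{j-1}-(d+1)h_j+h_{j+1}+R_j-R_{j-1}.
$$
Corollary~\ref{cor.lower} gives $\Pr(h_J\ge\de^{1/5})\le\exp(-\de^{-1/11})$ for large $n$. Hence $\E R_j$ and $\bar R_j$ are at most $\de^{7/6}d^j$ for $j\le J$.

For $0\le j\le J$, put $w_j=(h_j-b_j)-d^{j-J}(h_J-b_J)$. Then $w_J=0$ and $d|w_0|\le2\de|r_J|$. For $1\le j<J$,
$$
\cL w_j=dw_{j-1}-(d+1)w_j+w_{j+1}+e_j,
$$
where $e_j=(R_j-\bar R_j)-(R_{j-1}-\bar R_{j-1})-d^{j-J}(F_J-F_{J-1})$. By \eqref{eq.D} and Lemma~\ref{lem.entropy},
$$
d^{-J}\E|F_J-F_{J-1}|\le2\sqrt{d^{-J}\cE}\le\de^{5/4-o(1)}.
$$
Thus $\E|e_j|\le5\de^{7/6}d^j$.

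We use the Euclidean norm $\|w\|^2=\sum_{j=1}^{J-1}d^{-3(j-1)/2}w_j^2$. In this norm, $\E\|e\|\le Cd^{1+J/4}\de^{7/6}=o(\de)$. Since $d+1-d^{1/4}-d^{3/4}\ge d/16$, the Cauchy--Schwarz inequality gives
$$
\langle w,\cL w\rangle\le-\tfrac d{16}\|w\|^2+\|w\|\,(d|w_0|+\|e\|).
$$
A jump of $u_j$, for $j\le J$, changes $w$ by a vector of squared norm at most $3d^{-3(j-1)/2}n^{-2}$. Such jumps occur at mean rate $2n\E\beta_j\le4n\de d^j$. So the mean rate at which squared jumps accumulate is at most $Cd\de/n$.

Let $\kappa=\sqrt{\de/n}=o(\de)$ and $V=(\|w\|^2+\kappa^2)^{1/2}$. The Hessian of $V$ has norm at most $1/\kappa$, and $\|w\|^2/V\ge\|w\|-\kappa$. Therefore
$$
0=\E\cL V\le-\tfrac d{16}(\E\|w\|-\kappa)+o(\de)+Cd\kappa,
$$
and so $\E\|w\|=o(\de)$. For $j\le J$ we have $|h_j-b_j|\le d^{j-1}(\|w\|+2\de|r_J|)$. By \eqref{eq.k}, $\max_{j\le J}|r_j|\to0$ in probability.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
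By (i) and \eqref{eq.L1}, $\E|r_1|\to0$ and $\E|r_2|\to0$.

Suppose first that $n\de\to m<\infty$. As $nh_1$ is an integer, $m$ must be a positive integer, and whp $nh_1=m$. By \eqref{eq.cut},
$$
\E[h_2-h_1;\,nh_1=m]=\la\Big(1-\big(1-\tfrac{m+1}n\big)^d\Big)\Pr(nh_1=m+1).
$$
The left side is at least $b_2-b_1-o(b_2)\ge b_2/4$ for large $n$. Since $(m+1)/n\le3\de$, the right side is at most $3b_2\Pr(nh_1=m+1)=o(b_2)$. This contradiction shows that $n\de\to\infty$.

Now suppose that $n\de\chi_s$ is bounded for some $s\in(0,1)$. By \eqref{eq.pi} and \eqref{eq.k}, $\sum_{j\le k}b_j\le Cb_k=O(\chi_s)$. Also $\pi_{k+1}^s\le2\chi_s$. Apply Proposition~\ref{prop.mean} with $\eta=1-s$ and $v=\max(\pi_{k+1}^s,\,C_0/\eta^2n\de)$, and then Lemma~\ref{lem.tail}. We get $\E T_k=O(1/n\de)$. Thus
$$
\E|S-nk|\le n\sum_{j\le k}b_j+n\E T_k=O(1/\de).
$$
So $\max_m\Pr(S=m)$ is at least a positive constant times $\de$. But \eqref{eq.total} gives $\max_m\Pr(S=m)\le2\de\E|r_1|=o(\de)$, a contradiction.
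\end{proof}

\section{The Maximum Queue Length}\label{sec.max}

In this section we prove Theorem~\ref{thm.max}. Let $(X_t)$ be the stationary continuous-time process, and put $\tau=\log^2n$. Note that $k\le k^*$ for $n\ge3$.

\begin{lemma}\label{lem.empty}
Suppose that $n\de\to\infty$, $j\ge k$, and $nx^d\le n^{-1/10}$. If whp $u_j(X_t)\le x$ for all $t\in[0,\tau]$, then whp $M\le j$.
\end{lemma}

\begin{proof}
While $u_j\le x$, customers join queues of length at least $j$ at rate at most $nx^d$. So whp none does so during $[0,\tau]$. By Lemma~\ref{lem.tail}, whp $\|X_0\|_\infty\le j+10\log n$. Whp every queue has at least $\tau/2$ potential departures in $[0,\tau]$. Hence whp $\|X_\tau\|_\infty\le j$.
\end{proof}

When $d$ is not too large, the entropy bound determines the upper part of the profile from a single level.

\begin{lemma}\label{lem.iterate}
Suppose that $d\le\log^4n$ and $\de\ge n^{-2}$, and fix $r\ge1$. Then $\E D_j\le n^{-1+o(1)}$ uniformly in $j\le k^*+r$, and whp
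\begin{equation}\label{eq.iterate}
\Big|\sqrt{u_j}-\sqrt{\pi_{j-i}\,u_i^{d^{j-i}}}\Big|\le n^{-0.49}\qquad\text{for all }k\le i\le j\le k^*+r.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.pi}, $\de d^{k^*-1}\le\log n$, and so $k^*=O(\log n)$. The first assertion follows from $\E D_j\le d^j\cE\le24kd^{j+1}\de/n$. The map $w\mapsto\sqrt\la\,w^d$ is $d$-Lipschitz on $[0,1]$. So, by \eqref{eq.D}, the left side of \eqref{eq.iterate} is at most $d^{k^*+r-k}\sum_{l<k^*+r}\sqrt{D_l}$. As $d^{k^*-k}\le4d\log n$ by \eqref{eq.k}, this has mean at most $n^{-1/2+o(1)}$.
\end{proof}

\begin{lemma}\label{lem.LU}
Suppose that $n\de\to\infty$ and $d\le\log^4n$. Let $\rho$ and $j$ depend on $n$.
\begin{itemize}
\item[(L)] Let $\rho\ge1$, $k\le j\le k^*$ and $\pi_j^\rho\ge n^{-0.9}$. If whp $u_k\ge\pi_k^\rho$, then whp $M\ge j$.
\item[(U)] Let $\rho\le1$, $k<j\le k^*+1$ and $\pi_j^{\rho d}\le n^{-1.4}$. If whp $u_{k+1}\le\pi_{k+1}^\rho$, then whp $M\le j$.
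\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{eq.iterate} and the identity $\pi_j=\pi_{j-i}\pi_i^{d^{j-i}}$. In (L), they give $\sqrt{u_j}\ge n^{-0.45}-n^{-0.49}>0$ whp.

In (U), they give $\sqrt{u_j}\le n^{-0.7/d}+n^{-0.49}$, and so $u_j(X_0)\le n^{-1.3/d}$ whp. Put $x=n^{-1.2/d}\ge n^{-0.6}$, and note that $x-n^{-1.3/d}\ge xn^{-o(1)}$. Stop the process when $u_j$ first exceeds $x$. Before that time, \eqref{eq.D} gives
$$
|F_i|\le2\sqrt{xD_i}+D_i\quad(i=j-1,j),\qquad \alpha_j+\beta_j\le2x+|F_{j-1}|.
$$
By Lemma~\ref{lem.iterate} and stationarity, the absolute drift of the stopped $u_j$, integrated over $[0,\tau]$, has mean at most $n^{o(1)}\sqrt{x/n}$. Its martingale part has variance at most $n^{o(1)}x/n$. Since $\sqrt{x/n}\le xn^{-0.2}$, Doob's inequality shows that whp $u_j\le x$ throughout $[0,\tau]$. Now apply Lemma~\ref{lem.empty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.max}(a)]
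The second assertion is in Lemma~\ref{lem.tail}. For the first, it suffices to show that every subsequence has a further subsequence along which a suitable $m$ exists. Note that whp $u_k\ge1/4$, and that $e^{-d-1}\le\pi_{k+1}\le e^{-1}$.

\emph{Case 1: $d>\log^4n$.} Here $\pi_{k+2}\le e^{-d}$, so $k^*\in\{k,k+1\}$. We take $m=k$. Whp $M\ge k$, so we must show that whp $M\le k+1$. If $\de>\log^{-3}n$, then $k=1$. In that case we raise $\la$ to $1-\log^{-3}n$, which keeps $k=1$ and makes $M$ stochastically larger. So assume that $\de\le\log^{-3}n$.

Let $i=\max(k-2,0)$. Then $b_{i+1}\le\max(\de,1/d)\le\log^{-3}n$. The drift of $T_i$ is $F_i\le h_{i+1}$, and $T_i$ makes jumps of size $1/n$ at rate at most $2n$. Hence
$$
\E\sup_{t\le\tau}\big(T_i(X_t)-T_i(X_0)\big)\le\tau b_{i+1}+2\sqrt{2\tau/n}\to0.
$$
By Lemma~\ref{lem.tail}, whp $T_i(X_0)\le k-i+0.4$. So whp, throughout $[0,\tau]$,
$$
(k+1-i)u_{k+1}\le T_i\le k-i+\tfrac12,
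$$
and thus $u_{k+1}\le5/6$. Lemma~\ref{lem.empty} now gives $M\le k+1$ whp.

In the remaining cases $d\le\log^4n$. Write $\pi_{k^*}=n^{-\gamma}$, and assume that $\gamma\to\gamma_0\in[0,1]$. We shall use the bounds $\pi_{k^*-1}^d\ge\pi_{k^*}>1/n\ge\pi_{k^*+1}$.

\emph{Case 2: $d$ is constant.} Now $k^*>k$ for large $n$, and $\pi_k$ and $\pi_{k+1}$ are bounded away from $0$ and $1$. So whp $u_k\ge\pi_k^{1.1}$ and $u_{k+1}\le\pi_{k+1}^{0.9}$. We apply (L) with $\rho=1.1$ and (U) with $\rho=0.9$. They give $k^*-1\le M\le k^*+1$ whp. If $\gamma_0\le0.8$, then (L) also applies to $j=k^*$. If $\gamma_0>0.8$, then (U) applies to $j=k^*$.

\emph{Case 3: $d\to\infty$.} If $1/4\le u_k<\pi_k^\rho$, then $h_k\ge\rho b_k/2$. So, by Markov's inequality, whp $u_k\ge\pi_k^\rho$ whenever $\rho\to\infty$. Also, for fixed $A>0$ and large $n$,
$$
\pi_{k+1}^{A/d}-\pi_{k+1}\ge e^{-2A}(1-e^{-1/2}),
$$
and so whp $u_{k+1}\le\pi_{k+1}^{A/d}$.

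If $\gamma_0=0$, use (L) with $j=k^*$ and $\rho=0.9/\gamma$, and (U) with $j=k^*+1$ and $\rho=2/d$. If $\gamma_0>0$, then $k^*>k$ for large $n$. In that case use (L) with $j=k^*-1$ and $\rho=0.9d$, and (U) with $j=k^*$ and $\rho=2/(\gamma_0d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.max}(b)]
Let $n\de\le A$ and $r\ge1$, and again pass to subsequences. If $\de<n^{-2}$, then $k^*=O(\log(1/\de))$, and \eqref{eq.total} gives
$$
\Pr(M<k^*+r)\le\Pr(S<n(k^*+r))\le2\de n(k^*+r)\to0.
$$

So assume that $\de\ge n^{-2}$. Since $\E\sum_{j\le k}h_j\le4$, we have $\Pr(T_0\ge k-8)\ge1/2$. By \eqref{eq.total},
$$
\Pr(T_0\ge k+r+4)\ge\tfrac12\la^{n(r+12)}\ge\tfrac12e^{-2A(r+12)}.
$$
If $d>\log^4n$, this is enough, because $M\ge T_0$ and $k^*\le k+1$.

If $d\le\log^4n$, it suffices to show that \eqref{eq.iterate} and $M<k^*+r$ together imply $T_0\le k+r+3$, for large $n$. Put $i=k+r+2$. If $i\ge k^*+r$, then $T_0\le M<i$, so assume that $i<k^*+r$. If $u_i\ge1/e\ge\pi_{k+1}$, then \eqref{eq.iterate} would give
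$$
\sqrt{u_{k^*+r}}\ge\sqrt{\pi_{k^*-1}}-n^{-0.49}\ge n^{-1/4}-n^{-0.49}>0,
$$
contrary to $M<k^*+r$. So $u_i<1/e$. Now \eqref{eq.iterate} gives $u_j\le2\exp(-2^{j-i})+2n^{-0.98}$ for $i\le j\le k^*+r$, while $u_j=0$ for larger $j$. Summing, $T_0\le i+1$, as required.
\end{proof}

\end{document}
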